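\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\sD}{\mathscr D}
\newcommand{\rM}{\mathcal M_{\mathrm{rq}}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\sq}{\mathsf q}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
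\newcommand{\sT}{\mathsf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Nm}{\mathrm N}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Failure of reciprocity for rigid meromorphic cocycles]
{Counterexamples to the reciprocity law\\ for rigid meromorphic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darmon, Gehrmann and Lipnowski conjectured that the special values of rigid meromorphic cocycles for orthogonal groups lie in class fields and obey a Shimura reciprocity law. This conjecture is disproved. It fails for every quadratic space of signature $(6,0)$ or $(5,1)$ at every odd prime $p$ where the space is unimodular and non-split. It also fails for the Bianchi groups of all but at most one of the imaginary quadratic fields in which $p$ is inert. The cause is an identity between values at special points with different reflex fields, which comes from an overconvergent generalised eigenform of weight one.
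\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(V,q)$ be a rational quadratic space of signature $(r,s)$, with $r\ge s$ and $n=r+s\ge3$. Put $G=\SO_V$, and let $p$ be an odd prime such that $V_{\Q_p}$ contains a self-dual lattice. Building on the theory of Darmon and Vonk in signature $(2,1)$ \cite{DV}, Darmon, Gehrmann and Lipnowski \cite{DGL} attach to these data a rigid space $X_p$, a group $\rM^\times$ of meromorphic functions on $X_p$, and Kudla--Millson divisors $\sD_{m,\Phi}$, indexed by rational numbers $m>0$ and Schwartz functions $\Phi$ on $V_{\A_f^p}$. A \emph{rigid meromorphic cocycle} for a $p$-arithmetic group $\Gamma$ is a class $J\in H^s(\Gamma,\rM^\times)$ whose divisor is a combination of the $\sD_{m,\Phi}$. It has a value $J[\vec x]\in\C_p^\times/\{\pm1\}$ at each oriented special point $\vec x$ where it is regular. The main conjecture of \cite{DGL} predicts that these numbers behave like CM values of modular functions. The purpose of this article is to show that the conjecture is false.

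\medskip
Only its simplest case is needed. Let $U=U^pG(\Q_p)G(\R)^+$ with $U^p\subseteq G(\A_f^p)$ compact open, and let $\Gamma=G(\Q)\cap U$. Call $U$ \emph{connected} if
\[
C_U:=\Q^\times\I_\Q^2\backslash\I_\Q/\sn(U)
\]
is trivial, where $\sn$ is the spinor norm. Then $G(\A)=G(\Q)U$, and the field $E_U$ of \cite{DGL} is $\Q$. If $\vec x$ has reflex field $E_x$ and reflex norm $r_x$, every idele $t$ of $E_x$ gives a value
\[
J[t\star\vec x]:=J[g\vec x],\qquad\text{where } g\in G(\Q),\quad g\,r_x(t)\in U.
\]
For connected $U$, the conjecture of \cite[\S4.4]{DGL} says that, up to a finitely generated subgroup $\Pi_J\subseteq\Q_p^\times$, the value $J[\vec x]$ is an element $y$ of a prescribed class field of $E_x$, and $J[t\star\vec x]$ is its conjugate $\rec(t)(y)$. In particular it implies:
\begin{equation}\tag{R}\label{R}
\begin{gathered}
\text{there are an integer $\nu\ge1$ and an element $y\in(E_x^{\mathrm{ab}})^\times$ such that}\\
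J[t\star\vec x]^\nu\in\Q_p^\times\cdot\rec(t)(y)\quad\text{for all }t\in\I_{E_x}.
\end{gathered}
\end{equation}
This weaker statement ignores roots of unity, all factors in $\Q_p^\times$, and the conductor of the class field. Say that \emph{reciprocity fails for $(V,p)$} if \eqref{R} is false for some connected $U$, some cocycle $J$ whose divisor is a combination of $\sD_{m,\Phi}$ with $U$-invariant $\Phi$, and some $\vec x$ such that $J$ is regular at every $t\star\vec x$. For even $n$, the \emph{discriminant field} of $V$ is $\Q\bigl(\sqrt{(-1)^{n/2}\det V}\bigr)$.

\begin{mainthm}\label{thmA}
Let $V$ have signature $(6,0)$ or $(5,1)$, and let $p$ be an odd prime such that $V_{\Q_p}$ contains a self-dual lattice and is not split. Then reciprocity fails for $(V,p)$.
\end{mainthm}

For a definite space in six variables this covers half of all primes. For instance, the conjecture is false for the sum of six squares at every $p\equiv3\bmod4$.

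For a quadratic field $F$, let $V_F$ be a quaternary space with discriminant field $F$ which is split at every prime that splits in $F$. Its signature is taken to be $(4,0)$ if $F$ is real and $(3,1)$ if $F$ is imaginary. It is unique up to scaling, and is scaled so as to have a self-dual lattice at $p$. For imaginary $F$ it is the space of hermitian $2\times2$ matrices, whose $p$-arithmetic group is the Bianchi group $\SL_2(\cO_F[1/p])$.

\begin{mainthm}\label{thmB}
Let $p$ be an odd prime. Reciprocity fails for $(V_F,p)$ for all imaginary quadratic fields $F$ in which $p$ is inert, with at most one exception. The same is true for real quadratic fields.
\end{mainthm}

Thus the result announced in the introduction of \cite{DGL} for definite spaces of dimension at most five needs a further hypothesis at $p$. The two theorems do not decide whether the values are algebraic: they show that the values cannot be both algebraic and subject to the predicted Galois action. They also leave open the other dimensions and signatures, and the split case. The experiments of \cite{DV} and \cite{DGL} concern ternary spaces and quaternary spaces that are split at $p$, and Section \ref{sec:split} shows why the split quaternary case behaves differently. Recent work on the theory includes further Bianchi computations \cite{GGM}, the antisymmetry of real quadratic singular moduli \cite{Sp}, and existence theorems for cocycles in four variables \cite{GS}.

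\medskip
The idea of the proof is as follows. Let $K_1\ne K_2$ be imaginary quadratic fields whose completions at $p$ are the same quadratic field, and put $\lambda(z)=\log_p(z/\bar z)$. Given $\vec x_i$ with reflex field $K_i$, sum the numbers $\lambda(J[t\star\vec x_i])$ against the quadratic character of $K_1K_2/K_i$. By \eqref{R}, the sum for $K_1$ comes from an element of $K_2$, and the sum for $K_2$ comes from an element of $K_1$. It will be shown that suitable combinations of sums of the two kinds are equal and non-zero.

Chapter \ref{ch:katz} proves a lemma on Artin--Schreier equations over the ring of $p$-adic modular forms, which is the source of the non-vanishing. Chapter \ref{ch:eigenform} shows that a combination of two logarithmic theta series, one for each $K_i$, is a $p$-adic modular form although neither term is one. That combination is part of the generalised eigenform of Darmon, Lauder and Rotger \cite{DLR}, whose existence rests on the work of Bella\"iche and Dimitrov \cite{BD}. Chapter \ref{ch:products} adapts the $p$-adic Borcherds products of \cite{DGL} to the spaces at hand. Chapter \ref{ch:values} computes their values and proves the identity. Expressing logarithms of such values through first order deformations of modular forms is a method of \cite{DPV}, \cite{Da} and \cite{BDGR}. Chapter \ref{ch:examples} deduces Theorems \ref{thmA} and \ref{thmB}.

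\medskip
Embeddings of $\Qb$ into $\C$ and $\Qb_p$ are fixed throughout, and $\cG_K$ denotes an absolute Galois group. Multiplying $q$ by a positive rational number changes none of the notions above, apart from the indexing of the divisors. It is therefore enough to assume that \emph{some multiple} of $q$ has a self-dual lattice at $p$, and this will be done from now on.

\section{$p$-adic modular forms}\label{ch:katz}

\subsection{Katz's ring}
For a power series $g=\sum a_m(g)\sq^m$ and an integer $d\ge1$, write
\[
\sU_dg=\sum a_{dm}(g)\sq^m,\qquad \sV_dg=g(\sq^d),\qquad g|_{a(d)}=\sum_{m\equiv a\bmod d}a_m(g)\sq^m.
\]
Let $N\ge5$ be prime to $p$, and let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformiser $\varpi$. Denote by $\bM(N,\cO)\subseteq\cO[[\sq]]$ Katz's ring of generalised $p$-adic modular functions of tame level $\Gamma_1(N)$ that are holomorphic at the cusps. Put
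\[
\bM(N)=\bigcup_\cO\bM(N,\cO)[1/p],\qquad \bM=\bigcup_N\bM(N).
\]
The following facts are standard; see \cite{Ka}, \cite{Go}, \cite[Chapter 3]{Hi} and \cite{Co}.
\begin{enumerate}[(M1)]
\item The ring $\bM(N,\cO)$ is $p$-adically complete, and $\cO[[\sq]]/\bM(N,\cO)$ is torsion-free. Its reduction modulo $\varpi$ is an integrally closed domain, being the union of the coordinate rings of the smooth connected affine curves in the Igusa tower.
\item The space $\bM(N)$ contains the classical forms of every level $\Gamma_1(Np^a)$. It is stable under $\sU_p$, $\sV_p$ and $\sU_\ell$ for $\ell\mid N$. These operators commute with the diamond operators $\langle d\rangle$, $d\in\Z_p^\times\times(\Z/N\Z)^\times$, which act on classical forms of weight $k$ as $d_p^k$ times the usual ones. Write $\bM_k(N)$ and $\bM_k$ for the subspaces on which $d\in1+p\Z_p$ acts by $d^k$.
\item Let $e=\lim\sU_p^{j!}$. Then $\sU_p^j(1-e)g\to0$ uniformly for all $g\in\bM$, and $e\bM_k(N)\subseteq M_k(\Gamma_1(Np))$ for $k\ge2$.
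\item For $d$ prime to $p$, the spaces $\bM$ and $\bM_k$ are stable under $\sU_d$, $\sV_d$ and $g\mapsto g|_{a(d)}$.
\end{enumerate}

\subsection{Artin--Schreier equations}
Let $\bY$ be the $\Qb_p$-vector space of series $y\in\bigcup_\cO\cO[[\sq]][1/p]$ such that $(1-\sV_p^j)y\in\bM$ for some $j\ge1$. The integer $j$ may be replaced by any multiple. Hence $\bY$ is stable under $\sV_d$ and $y\mapsto y|_{a(d)}$ for $d$ prime to $p$.

\begin{lemma}\label{lem:AS}
If $y_i\in\bY$ and $g_i\in\bM$ satisfy $\sum y_ig_i\in\bM$, then $\sum y_i\otimes g_i=0$ in $(\bY/\bM)\otimes_{\Qb_p}\bM$.
\end{lemma}

\begin{proof}
Let $\mathbf F\subseteq\Qb_p((\sq))$ be the fraction field of $\bM$. We first show that $\bY\cap\mathbf F=\bM$. Let $y$ be in the intersection. After scaling $y$ and choosing $N$, $\cO$ and $j$ suitably, (M1) allows us to assume that
\[
y\in\cO[[\sq]],\qquad (1-\sV_p^j)y\in\bM(N,\cO),\qquad gy\in\bM(N,\cO),
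\]
where $g\in\bM(N,\cO)$ is non-zero modulo $\varpi$ and $p^j$ is a power of $|\cO/\varpi|$. The reduction $\bar y$ lies in the fraction field of $\bM(N,\cO)/\varpi$. It is integral over this ring, which contains $\bar y-\bar y^{p^j}$. By (M1), $y=y_0+\varpi y'$ with $y_0\in\bM(N,\cO)$, and $y'$ satisfies the same three conditions. Iteration and completeness give $y\in\bM(N,\cO)$.

The rest is the usual proof of the Ostrowski--Kolchin theorem. We may assume that the $y_i$ are linearly independent modulo $\bM$, and must show that all $g_i$ vanish. Otherwise, choose a non-trivial relation $\sum r_iy_i\in\mathbf F$ with $r_i\in\mathbf F$, with as few terms as possible and with one coefficient equal to $1$. For suitable $j$, applying the ring endomorphism $\sV_p^j$ and subtracting gives $\sum(\sV_p^jr_i-r_i)y_i\in\mathbf F$. By minimality $\sV_p^jr_i=r_i$, so all $r_i$ are constant. Then $\sum r_iy_i\in\bY\cap\mathbf F=\bM$, a contradiction.
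\end{proof}

\begin{corollary}\label{cor:AS}
Let $y\in\bY$, $g\in\bM$, and let $\ell\ne p$ be a prime. Suppose that $y|_{a(\ell^R)}\notin\bM$ for all $R\ge1$ and all $a$ prime to $\ell$, and that $a_{m_0}(g)\ne0$ for some $m_0$ prime to $\ell$. Then $P(\sU_\ell)(yg)\notin\bM$ for every non-constant polynomial $P$.
\end{corollary}

\begin{proof}
Write $P=\sum_{i\le R}b_iX^i$ with $b_R\ne0$. Then
\[
\sV_\ell^RP(\sU_\ell)(yg)=\sum_{i\le R}b_i\sum_{a\bmod\ell^i}\sV_\ell^{R-i}\bigl(y|_{a(\ell^i)}\bigr)\cdot\sV_\ell^{R-i}\bigl(g|_{-a(\ell^i)}\bigr).
\]
If this lies in $\bM$, the corresponding tensor vanishes by Lemma \ref{lem:AS}. Apply $|_{-m_0(\ell^R)}$ to its first factor. All terms with $i<R$ disappear, and there remains the non-zero tensor $b_R\,y|_{-m_0(\ell^R)}\otimes g|_{m_0(\ell^R)}$. This is a contradiction.
\end{proof}

\section{A generalised eigenform of weight one}\label{ch:eigenform}

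Fix a quadratic extension $\cK\subseteq\Qb_p$ of $\Q_p$, with conjugation $z\mapsto\bar z$ and quadratic character $\eta$. Put
\[
\lambda(z)=\log_p(z/\bar z),\qquad z\in\cK^\times.
\]
Let $K_1\ne K_2$ be imaginary quadratic fields that are dense in $\cK$, and let $L=K_1K_2$. The third quadratic subfield $K_3$ of $L$ is real, and $p$ splits in it. Write $\chi_i$ for the quadratic character of $K_i/\Q$. For $i=1,2$, write $\chi=\chi_3\circ\Nm$ for the character of $L/K_i$.

\subsection{Representations with projective image the Klein four-group}

\begin{lemma}\label{lem:rho}
Let $S$ be a finite set of primes, different from $p$ and unramified in $L$. There is an Artin representation $\rho\colon\cG_\Q\to\GL_2(\Qb)$, unramified at $S$, whose projectivisation has kernel $\cG_L$ and whose restriction to $\cG_{\Q_p}$ is $\eta\oplus1$.
\end{lemma}

\begin{proof}
Embed $\Gal(L/\Q)$ in $\mathrm{PGL}_2(\Qb)$. Choose local lifts which are unramified wherever $L$ is, the lift at $p$ being $\eta\oplus1$. By Tate's theorem \cite[\S6.2]{Se}, some global lift agrees with them on all inertia groups. At $p$ it differs from $\eta\oplus1$ by an unramified character of finite order. This can be removed by a Dirichlet twist unramified at $p$ and $S$, because the order of $p$ is divisible by any given integer modulo infinitely many primes.
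\end{proof}

The representation $\rho$ is odd and irreducible. There are anticommuting involutions $A_1,A_2,A_3\in\GL_2(\Qb)$ with $\rho(g)A_i\rho(g)^{-1}=\chi_i(g)A_i$. For $i=1,2$, let $\psi_i$ be the character by which $\cG_{K_i}$ acts on the fixed line of $A_i$, viewed as a character of ideals. Then $\rho=\Ind\psi_i$ and $\psi_i(\bar\fa)=\chi(\fa)\psi_i(\fa)$. Moreover $\psi_i$ is unramified, with value $1$, at the prime above $p$.

Extend $\lambda$ to ideals of $K_i$ by $\lambda_i(\fa)=\lambda(\alpha)/h$ if $\fa^h=(\alpha)$. Then $\lambda_i(\bar\fa)=-\lambda_i(\fa)$. By class field theory, $\lambda_i$ is a homomorphism $\cG_{K_i}\to\cK$ cutting out the anticyclotomic $\Z_p$-extension. The restrictions of $\lambda_1$ and $\lambda_2$ to the inertia group $I_\cK$ are equal and non-zero, as both are determined in the same way by $\lambda|_{\cO_\cK^\times}$.

\subsection{Logarithmic theta series}
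Let $D$ be an integer prime to $p$, divisible by the prime-to-$p$ parts of the conductors of $\rho$ and of the $\chi_i$. For $i=1,2$, define the following sums over integral ideals of $K_i$:
\[
f_D=\sum_{(\fa,D)=1}\psi_i(\fa)\sq^{\Nm\fa},\qquad
\Theta_i=\sum_{(\fa,D)=1}\psi_i(\fa)\lambda_i(\fa)\sq^{\Nm\fa}.
\]
The first is the $D$-depletion of the weight one newform $f$ attached to $\rho$, so it does not depend on $i$. The substitution $\fa\mapsto\bar\fa$ shows that $f_D$ is supported on exponents $m$ with $\chi_3(m)=1$, and $\Theta_i$ on those with $\chi_3(m)=-1$. Let $\mathcal P=\{1,p\}$ if $\cK$ is unramified and $\mathcal P=\{1\}$ otherwise, and put
\[
\bTh_i=\sum_{\delta\in\mathcal P}\sV_\delta\Theta_i=\sum_{j\ge0}\ \sum_{(\fa,Dp)=1}\psi_i(\fa)\lambda_i(\fa)\,\sq^{p^j\Nm\fa}.
\]

\begin{proposition}\label{prop:theta}
The following hold.
\begin{enumerate}[(a)]
\item There is $\kappa\in\Qb^\times$ such that $\bTh_1-\kappa\bTh_2\in\bM_1$.
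\item The series $(1-\sV_p)\bTh_1$ lies in $\bM_1$, but $\bTh_1\notin\bM$.
\item If $\ell\nmid Dp$ is prime, $R\ge1$ and $\ell\nmid a$, then $\bTh_1|_{a(\ell^R)}\notin\bM$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin by describing the deformations $\tilde\rho=(1+\varepsilon z)\rho$ of $\rho$ to $\Qb_p[\varepsilon]/(\varepsilon^2)$ with determinant $\det\rho$. By class field theory, $H^1(\Q,\Qb_p(\chi_3))=0$, and for $i=1,2$ the space $H^1(\Q,\Qb_p(\chi_i))$ is spanned by a cocycle $z_i$ extending $\lambda_i$. Up to conjugation, therefore,
\[
z=b_1z_1A_1+b_2z_2A_2,\qquad b_1,b_2\in\Qb_p.
\]
The cocycle $z_iA_i$ gives the deformation $\Ind(\psi_i(1+\varepsilon\lambda_i))$. By linearity, the $m$-th coefficient of the Euler product of $\tilde\rho$ is
\begin{equation}\label{eq:coeff}
a_m(f)+\varepsilon\,a_m(b_1\Theta_1+b_2\Theta_2)\qquad\text{for }(m,Dp)=1.
\end{equation}
Fix $g_0\in\cG_{\Q_p}\smallsetminus\cG_\cK$, so that $\rho(g_0)=\pm A_3$. Let $v_\eta\in\Qb^2$ span the $\eta$-eigenline of $\cG_{\Q_p}$. Both $A_1v_\eta$ and $A_2v_\eta$ span the other eigenline, so $A_1v_\eta=\kappa A_2v_\eta$ for some $\kappa\in\Qb^\times$. Since $\lambda_1=\lambda_2\ne0$ on $I_\cK$,
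\begin{equation}\label{eq:ord}
z(g)v_\eta=0\ \text{ for all }g\in I_\cK\quad\Longleftrightarrow\quad b_2=-\kappa b_1.
\end{equation}

(a) The form $f$ is regular at $p$. Let $f^*$ be its $p$-stabilisation with $\sU_p$-eigenvalue $1$. Bella\"iche and Dimitrov prove that the completed local ring of the eigencurve at $f^*$ is the ordinary deformation ring of $\rho$, whether or not the Hecke operators at the bad primes are included. They also prove that the weight map is not \'etale there, since $\rho$ is induced from a real quadratic field in which $p$ splits \cite[Theorem 1.1 and its proof]{BD}. Their results allow $p$ to divide the level.

By the duality between Hecke algebras and forms, a non-zero tangent vector to the fibre of the weight map is a normalised eigenform $f^*+\varepsilon f^\flat$ with $f^\flat\in\bM_1$, as in \cite{DLR}. Its Galois representation $\tilde\rho$ is a non-trivial deformation with determinant $\det\rho$. Its restriction to $\cG_{\Q_p}$ preserves a line lifting $v_\eta$, with unramified quotient. Thus $I_\cK$ acts trivially on that line, and \eqref{eq:ord} gives $b_2=-\kappa b_1\ne0$.

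If $(m,Dp)=1$ and $\chi_3(m)=-1$, then $a_m(f)=0$. Multiplicativity and \eqref{eq:coeff} give
\[
a_{p^jm}(f^\flat)=a_m(f^\flat)=b_1\,a_m(\Theta_1-\kappa\Theta_2).
\]
As $\chi_3(p)=1$, the series $b_1(\bTh_1-\kappa\bTh_2)$ is the part of $f^\flat$ supported on the $m$ with $(m,D)=1$ and $\chi_3(m)=-1$. It lies in $\bM_1$ by (M4).

(b) The values of $\lambda_1$ lie in a subgroup $Z\cong\Z_p$ of $\cK$. The inclusion $Z\to\cK$ is a uniform limit of locally constant functions, each of which is a linear combination of characters $\mu$ of finite order. Hence $(1-\sV_p)\bTh_1$ is a uniform limit of combinations of the $Dp$-depleted theta series of the characters $\psi_1\cdot(\mu\circ\lambda_1)$. These have weight one, nebentypus $\det\rho$ and a common tame level. So $(1-\sV_p)\bTh_1\in\bM_1$, and the diamond operators act on it by the same non-trivial character $\omega$ as on $f$.

Suppose that $\bTh_1\in\bM(N)$, where we may assume $D\mid N$. Each $(\langle d\rangle-\omega(d))\bTh_1$ is killed by $1-\sV_p$, hence is constant. Since $\omega\ne1$, there is a constant $C_0$ such that $\bTh_1+C_0$ has character $\omega$. Put
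\[
\mathcal F=\sum_{\delta\in\mathcal P}\sV_\delta f_D+\varepsilon(\bTh_1+C_0),
\]
and let $\tilde\rho$ be the deformation with $(b_1,b_2)=(1,0)$. Then $\sU_p\mathcal F=\mathcal F$. For primes $l\nmid Np$, the series $(T_l-\tr\tilde\rho(\Frob_l))\mathcal F$ is constant by \eqref{eq:coeff} and has character $\omega$, so it is zero. Thus $\mathcal F$ defines a continuous homomorphism on Hida's ordinary Hecke algebra $\mathbf T$ generated by these $T_l$, the diamond operators and $\sU_p$.

The algebra $\mathbf T$ embeds in the product of its classical specialisations of weight at least two. Their Galois representations are upper triangular at $p$, with unramified quotient $u$ sending Frobenius to the eigenvalue of $\sU_p$ \cite{Wi}. Their traces and determinants interpolate to functions $\mathbf t,\mathbf d\colon\cG_\Q\to\mathbf T$. With $\mathbf t$ extended linearly to the group ring, it follows that
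\[
\mathbf t\bigl(h\,(g-\mathbf d(g))\,(g_0-u(g_0))\bigr)=0\qquad\text{for }h\in\cG_\Q,\ g\in I_\cK.
\]
At $\mathcal F$ this identity reads $\tr\bigl(\rho(h)z(g)(\rho(g_0)-1)\bigr)=0$. Since $\rho$ is irreducible, $z(g)v_\eta=0$. This contradicts \eqref{eq:ord}.

(c) The field cut out by $\rho$ is unramified at $\ell$. For each unit $b$ modulo $\ell^R$ there is therefore a prime $l_b\nmid Dp$ which splits completely in it and satisfies $bl_b\equiv a\bmod\ell^R$. Then $a_{l_bm}(\bTh_1)=2a_m(\bTh_1)$ for $l_b\nmid m$. Let $D'=D\ell\prod_bl_b$. The part of
\[
\tfrac12\sum_b\sU_{l_b}\bigl(\bTh_1|_{a(\ell^R)}\bigr)
\]
supported on exponents prime to $D'$ is the series $\bTh_1$ formed with $D'$ in place of $D$. The claim follows from (M4) and from (b) for $D'$.
\end{proof}

\section{$p$-adic Borcherds products}\label{ch:products}

In this chapter $n=2k\ge4$ and $s\le1$. The products are those of \cite[\S\S3.4--3.5]{DGL}, where they are shown to converge modulo $\Z_p^\times$. Two adjustments are made. A stronger condition on the exponents removes the constants, and a transversality condition on cusps replaces the compactness hypothesis when $s=1$.

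\subsection{Theta series}
Let $\Phi\colon V_{\A_f^p}\to\Z$ be a Schwartz function on whose support $q$ is integral. If $s=0$, put $\iota(v)=1$. If $s=1$, fix one half of the negative cone in $V_\R$. A \emph{cusp} is a non-zero rational isotropic vector in its closure. A cusp $z$ is \emph{transverse} to $\Phi$ if $\langle v,z\rangle\ne0$ for all $v\in V$ with $\Phi(v)\ne0$. Given transverse cusps $z$ and $z'$, put
\[
\iota(v)=\iota_{z,z'}(v)=\tfrac12\bigl(\sgn\langle v,z\rangle-\sgn\langle v,z'\rangle\bigr).
\]
For a continuous, compactly supported function $\phi$ from $V_{\Q_p}$ to a finite extension of $\Q_p$, let
\[
\theta(\phi)=\sum_{v\in V,\ q(v)\in\Z_p}\phi(v)\Phi(v)\iota(v)\,\sq^{q(v)}.
\]

\begin{lemma}\label{lem:thetaseries}
There is an integer $N$ prime to $p$, depending only on the $G(\A_f^p)$-orbit of $\Phi$, such that $\theta(\phi)\in\bM(N)$ for all $\phi$. For $d\in\Z_p^\times$ one has $\langle d\rangle\theta(\phi)=d^k\theta(\phi(d\,\cdot))$. If $\phi$ is locally constant and $\Z_p^\times$-invariant, then $\sU_p^j\theta(\phi)\in M_k(\Gamma_1(Np))$ for all large $j$.
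\end{lemma}

\begin{proof}
By uniform approximation we may take $\phi$ locally constant. We may also assume that $q$ is integral on its support. We claim that $\theta(\phi)$ is the image of $\phi\otimes\Phi$ under an $\SL_2(\A_f)$-equivariant map from the Weil representation of $V$ to holomorphic modular forms of weight $k$. For $s=0$ this is classical.

For $s=1$ it is an elementary case of \cite{FM}. If $z$ and $z'$ are proportional, then $\iota=0$. Otherwise they span a hyperbolic plane $\Pi$, with coordinates in which $q=xy$ and $\iota=\frac12(\sgn x+\sgn y)$. Hecke's Eisenstein series of weight one give an equivariant map
\[
\varphi\longmapsto c_\varphi+\sum_{xy>0}\sgn(x)\varphi(x,y)\sq^{xy}
\]
on Schwartz functions of $\Pi_{\A_f}$, where $c_\varphi$ is a regularised sum of the values of $\varphi$ on the two axes. Multiply it by the theta series of the definite space $\Pi^\perp$. The terms $c_\varphi$ vanish by transversality, and the claim follows.

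The quadratic character of $V$ is unramified at $p$, and the Weil representation commutes with $G$. This gives the first two assertions. If $\phi$ is $\Z_p^\times$-invariant, then $\theta(\phi)$ has level $\Gamma_1(N)\cap\Gamma_0(p^a)$ for some $a$, and $\sU_p$ lowers $a$ as long as $a\ge2$.
\end{proof}

\subsection{Convergence}
Fix such an $N$ and a prime $\ell\mid N$. Let $P_0\in\Z[X]$ be the characteristic polynomial of $\sU_\ell$ on $M_k(\Gamma_1(Np))$, and put
\[
\sT=(p-1)\,P_0(\sU_\ell)^2.
\]
By (M3),
\begin{equation}\label{eq:kill}
\sT\sU_p^jg\longrightarrow0\quad\text{uniformly, for all }g\in\bM_k(N).
\end{equation}
Fix an integer $m\ge1$, and define a finitely supported function $c\colon\Q\to\Z$ by $a_m(\sT g)=\sum_{m'\ge1}c(m')a_{m'}(g)$. Fix $j_0\ge1$ with $\Phi(p^{j_0}v)=\Phi(v)$. \emph{From now on $j$ runs through the multiples of $j_0$.} For $\phi\colon V_{\Q_p}\to\Z$ locally constant, compactly supported and $\Z_p^\times$-invariant, consider the finite product
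\[
R_j(\phi)(\xi)=\prod_{v\in V}\langle v,\xi\rangle^{c(q(v))\,\Phi(v)\,\iota(v)\,\phi(p^jv)}.
\]
The sum of its exponents is $a_m(\sT\sU_p^{2j}\theta(\phi))$. This vanishes for large $j$ by Lemma \ref{lem:thetaseries}, and $R_j(\phi)$ is then a rational function of $\xi\in X_p$.

\begin{proposition}\label{prop:product}
For every $\Z_p$-lattice $\Lambda\subseteq V_{\Q_p}$, the functions $R_j(\mathbf 1_\Lambda)$ converge to an element $B_\Phi\in\rM^\times$ which does not depend on $\Lambda$. Its divisor is $\sum_vc(q(v))\Phi(v)\iota(v)\Delta_{v,p}$, where $\Delta_{v,p}=\{\xi\in X_p\mid\xi\perp v\}$.
\end{proposition}

\begin{proof}
The product $R_j(\phi)$ is multiplicative in $\phi$, and $R_{j+j_0}(\mathbf 1_\Lambda)=R_j(\mathbf 1_{p^{-j_0}\Lambda})$. It therefore suffices to show that $R_j(\phi)\to1$ uniformly on each basic affinoid $\mathcal A$ of \cite[\S1.3]{DGL}, whenever $\phi$ vanishes near $0$.

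Represent the points $\xi\in\mathcal A$ by primitive vectors. By the definition of $\mathcal A$, the numbers $|\langle u,\xi\rangle|_p$ have a positive lower bound as $u$ runs through the isotropic vectors in the support of $\phi$. By compactness, the same holds for all $u$ in the support with $q(u)\in p^a\Z_p$, if $a$ is large. Restricting $\phi$ to these $u$ does not change $R_j(\phi)$ for large $j$. So we may assume that the bound holds on the whole support.

Let $0<\epsilon\le1/p$. Partition the support into finitely many compact open, $\Z_p^\times$-stable sets $S_i\ni u_i$, so small that for each $u\in S_i$ the function $\langle u,\xi\rangle/\langle u_i,\xi\rangle$ on $\mathcal A$ is within $\epsilon$ of a constant in $\Z_p^\times$. For large $j$, the exponents in each $R_j(\phi\mathbf 1_{S_i})$ add up to zero. Hence $R_j(\phi)$ is within $\epsilon$ of a constant $\beta_j\in\Z_p^\times$. Since $p-1$ divides $c$, we can take $\beta_j\in1+p\Z_p$.

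It remains to see that $\log_pR_j(\phi)(\xi_0)\to0$ at one point $\xi_0\in\mathcal A(\Qb_p)$. Put $\phi_1(u)=\phi(u)\log_p\langle u,\xi_0\rangle$, a continuous function. Then
\[
\log_pR_j(\phi)(\xi_0)=a_m\bigl(\sT\sU_p^{2j}\theta(\phi_1)\bigr),\qquad
(\langle d\rangle-d^k)\theta(\phi_1)=d^k\log_p(d)\,\theta(\phi).
\]
The operator $P_0(\sU_\ell)e$ kills $\theta(\phi)$. Hence $P_0(\sU_\ell)e\theta(\phi_1)$ lies in $e\bM_k(N)$, and a second application of $P_0(\sU_\ell)$ kills it. Thus $\sT e\theta(\phi_1)=0$, and (M3) finishes the proof.
\end{proof}

\subsection{Cocycles}
When $s=1$, write $B_\Phi\{z,z'\}$ to display the cusps. By construction,
\begin{equation}\label{eq:equiv}
B_\Phi\{z,z'\}\,B_\Phi\{z',z''\}=B_\Phi\{z,z''\},\qquad
B_{g\Phi}\{gz,gz'\}(g\xi)=B_\Phi\{z,z'\}(\xi)
\end{equation}
for $g\in G(\Q)\cap G(\R)^+$. The second formula uses the independence of $\Lambda$, and holds without the cusps when $s=0$.

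\begin{corollary}\label{cor:cocycle}
Suppose that $U$ fixes $\Phi$. If $s=0$, let $J=B_\Phi$. If $s=1$ and $z$ is a transverse cusp, let $J$ be the class of $\gamma\mapsto B_\Phi\{z,\gamma z\}$, which does not depend on $z$. Then $J$ is a rigid meromorphic cocycle for $\Gamma$, with divisor $\pm\sum_{m'}c(m')\sD_{m',\Phi}$.
\end{corollary}

\begin{proof}
The group $\Gamma$ preserves the set of transverse cusps. In view of \eqref{eq:equiv}, only the divisor in the case $s=1$ needs an argument. By \cite[\S2.5]{DGL}, the class $\sD_{m',\Phi}$ is represented, up to a universal sign, by
\[
\gamma\longmapsto\sum_{q(v)=m'}\Phi(v)\,\iota_{z_0,\gamma z_0}(v)\,\Delta_{v,p},
\]
where $z_0$ is a generic vector in the chosen half cone. Replacing $z_0$ by $z$ changes this cocycle by the coboundary of $\sum\Phi(v)\iota_{z_0,z}(v)\Delta_{v,p}$, provided that this sum is locally finite.

On a given affinoid, only vectors $v$ in a fixed $\Z$-lattice contribute \cite[\S2.3]{DGL}. In the upper half space model with $z$ at infinity, $v^\perp$ is a hemisphere with radius proportional to $1/|\langle v,z\rangle|$. By transversality these radii are bounded. The hemispheres separating $z_0$ from $z$ therefore meet a fixed compact segment, and so are finite in number.
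\end{proof}

\section{Values at special points}\label{ch:values}

\subsection{Configurations}\label{sec:config}
Keep the notation of Chapter \ref{ch:eigenform}, and choose $D$ so that $\rho$ ramifies at all its prime factors. Note that $D>1$. Let $K_0$ be a quadratic field of discriminant $D_0$, let $c_0\ge1$ be an integer, and let $C$ be the binary space $(K_0,c_0\Nm)$. Two cases are considered, labelled by the dimension of the spaces they produce.
\begin{enumerate}
\item[(4)] The fields $\cK$ and $K_0\otimes\Q_p$ are the two ramified quadratic extensions of $\Q_p$, and $c_0=1$.
\item[(6)] The field $\cK=K_0\otimes\Q_p$ is unramified, and $\mathrm{ord}_p(c_0)=1$.
\end{enumerate}

If $K_0$ is imaginary, put $M=1$, $\gamma=1$ and $\sigma(u)=1$ for $u\in K_0$. If $K_0$ is real, with conjugation $u\mapsto u'$, put $\sigma(u)=\frac12(\sgn u+\sgn u')$. In that case choose an integer $M$ prime to $pDD_0$, divisible by a prime $\ell_0$ that splits in $K_0$, and such that all units congruent to $1$ modulo $M$ are totally positive. This is possible by Chevalley's theorem \cite{Ch}. Let $\gamma>1$ generate the group of these units.

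In both cases let $\Phi_C$ be the characteristic function of the closure of $1+M\cO_{K_0}$ in $C_{\A_f^p}$, and put
\[
\theta_C=\sum_{u\in(1+M\cO_{K_0})/\gamma^\Z}\sigma(u)\,\sq^{c_0\Nm u}.
\]
This is a classical form in $\bM_1$; in the real case it is one of Hecke's indefinite theta series \cite{He}. Its coefficient of $\sq^{c_0}$ is non-zero.

For a fractional ideal $\fb$ of $K_i$ prime to $Dp$, and for $\delta\in\mathcal P$, put
\[
W_{\fb,\delta}=\bigl(K_i,\ \delta\,\Nm(\fb)\cdot\Nm\bigr).
\]
Let $\Phi_\fb$ be the Schwartz function on $K_i\otimes\A_f^p$ whose value at $w\in K_i$ is $\psi_i(w\fb)/|\cO_{K_i}^\times|$ if $w\fb$ is prime to $D$ and integral away from $p$, and is $0$ otherwise. In particular $\Phi_\fb(0)=0$. Fix a set $\mathcal B_i$ of such ideals representing the class group of $K_i$.

A \emph{configuration of type $i\in\{1,2\}$} is one of the finitely many pairs $(V,\Phi)$ given by
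\begin{align*}
V&=W_{\fb,\delta}\oplus C,&\Phi&=\Phi_\fb\otimes\Phi_C&&\text{in case (4)},\\
V&=W_{\fb,\delta}\oplus W_{\fb',1}\oplus C,&\Phi&=\Phi_\fb\otimes\Phi_{\fb'}\otimes\Phi_C&&\text{in case (6)},
\end{align*}
with $\fb\in\mathcal B_i$, $\delta\in\mathcal P$ and $\fb'\in\mathcal B_{3-i}$. Write $V=W\oplus V'$ and $\Phi=\Phi_\fb\otimes\Phi'$, with $W$ the first summand. The spaces $W$ and $V'$ are anisotropic at $p$. The prime $p$ is inert in the discriminant field of $V$, so $q$ or $pq$ has a self-dual lattice at $p$. The \emph{level} of the configuration is the group $U$ for which $U^p$ is the stabiliser of $\Phi$.

\begin{lemma}\label{lem:connected}
Let $\omega$ be a character of $C_U$. Then $\omega_p=1$, the character $\omega$ is unramified outside $\gcd(D,D_0)$, and $\omega_l(-D_0)=1$ for every prime $l\mid D_0$.
\end{lemma}

\begin{proof}
The spinor norm is surjective on $G(\Q_p)$. On a binary summand, multiplication by the quotient of $u$ by its conjugate has spinor norm $\Nm u$. Let $l\ne p$. If $l\nmid MD_0$, the local units of $K_0$ give elements fixing $\Phi_C$, and their norms fill $\Z_l^\times$. If $l\nmid D$, the same holds for $K_i$ and $\Phi_\fb$. As $M$ is prime to $D$, this proves the second assertion. If $l\mid D_0$, the element $-1$ of $\SO_C(\Q_l)$ fixes $\Phi_C$ and has spinor norm $\Nm(\sqrt{D_0})=-D_0$.
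\end{proof}

The following hypothesis is in force for the rest of the chapter.
\begin{equation}\tag{H}\label{H}
\begin{gathered}
\text{Every configuration has connected level,}\\
\text{and its space is isotropic over $\Q$ if $K_0$ is real.}
\end{gathered}
\end{equation}

Let $(V,\Phi)$ have type $i$. Let $x$ be the isotropic line in $W\otimes K_i$ on which $K_i$ acts through its embedding in $\cK$. For a suitable generator of $x$,
\[
\langle w+v',x\rangle=\bar w\qquad\text{for }w\in W_{\Q_p},\ v'\in V'_{\Q_p}.
\]
As $V'_{\Q_p}$ is anisotropic, $x$ belongs to $X_p$. It is fixed by the product $T$ of the special orthogonal groups of the binary summands, a maximal torus of real rank $s$. So $x$ is special. Its reflex field is $K_i$, and $r_x(t)$ acts as $t/\bar t$ on $W$ and trivially on $V'$ \cite[\S4.3]{DGL}. Let $\vec x$ be the point $(x,T)$, oriented by $1\in H_0(\Gamma_T,\Z)$ if $s=0$ and by $\gamma\in H_1(\Gamma_T,\Z)$ if $s=1$. Write $(t\Phi)(v)=\Phi(r_x(t)^{-1}v)$.

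If $s=1$, every $t\Phi$ has a transverse cusp. Indeed, a non-zero isotropic vector of $C\otimes\Q_{\ell_0}$ is orthogonal to no point of the compact support of $t\Phi$ at $\ell_0$. By \eqref{H} and weak approximation, it is a limit of rational isotropic vectors of $V$.

\subsection{The value formula}
Put $\vartheta=\theta_C$ in case (4) and $\vartheta=f_D\theta_C$ in case (6). This is a non-constant element of $\bM_{k-1}$, where $2k=\dim V$. For either type $i$ it can be written as
\begin{equation}\label{eq:vartheta}
\vartheta=\sum_{(V',\Phi')}\ \sum_{v'\in V'/\gamma^\Z,\ q(v')\in\Z_p}\Phi'(v')\,\sigma(v')\,\sq^{q(v')}.
\end{equation}
Here $\gamma$ and $\sigma$ refer to the $C$-component, and the outer sum has one term in case (4) and runs over $\fb'$ in case (6). We have used that the vectors with $q\in\Z_p$ in an anisotropic $\Q_p$-space form a lattice, which for odd $p$ respects orthogonal decompositions. Choose $j_0$ such that all the Schwartz functions above are invariant under scaling by $p^{j_0}$. Then \eqref{eq:vartheta} gives $\sU_p^{2j_0}\vartheta=\vartheta$.

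Choose $m_0\ge1$ with $a_{m_0}(\vartheta)\ne0$, and a prime $\ell\nmid Dpm_0$. For each configuration write $\Phi=\sum_\zeta\zeta\,\Phi^\zeta$, where $\zeta$ runs through the non-zero values of $\Phi$ and $\Phi^\zeta$ is the characteristic function of $\Phi^{-1}(\zeta)$. The functions $\Phi^\zeta$ are $U$-invariant.

Let $N$ be a multiple of $\ell$, prime to $p$, for which Lemma \ref{lem:thetaseries} applies to all $\Phi^\zeta$. We also require $N$ to be a tame level for $\vartheta$, for $\bTh_1-\kappa\bTh_2$, for $(1-\sV_p)\bTh_1$, and for the binary theta series of all the functions $t\Phi_\fb$. The last condition can be met because the Weil representation commutes with $\SO_W$. This fixes the operator $\sT$. For each $m\ge1$, Corollary \ref{cor:cocycle} attaches to $\Phi^\zeta$ a rigid meromorphic cocycle $J_{m,\Phi,\zeta}$.

\begin{proposition}\label{prop:value}
Each $J_{m,\Phi,\zeta}$ is regular at all points $t\star\vec x$. The limit
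\[
h_i(m):=\lim_j\,a_m\bigl(\sT\sU_p^{2j}(\bTh_i\vartheta)\bigr)
\]
exists. For every idele $t$ of $K_i$ that is trivial at $Dp\infty$,
\begin{equation}\label{eq:value}
h_i(m)=\chi(t)\sum_{(V,\Phi)}\sum_\zeta\pm\,\zeta\cdot\lambda\bigl(J_{m,\Phi,\zeta}[t\star\vec x]\bigr),
\end{equation}
where $(V,\Phi)$ runs through the configurations of type $i$ and the signs do not depend on $t$.
\end{proposition}

\begin{proof}
Let $t$ be any idele, and let $g\in G(\Q)$ satisfy $g\,r_x(t)\in U$. Then $g\in G(\R)^+$ and $g(t\Phi^\zeta)=\Phi^\zeta$. By \eqref{eq:equiv}, the value $J_{m,\Phi,\zeta}[g\vec x]$ equals
\[
B_{t\Phi^\zeta}(x)\quad\text{if }s=0,\qquad B_{t\Phi^\zeta}\{z,\gamma z\}(x)\quad\text{if }s=1,
\]
where $z$ is any cusp transverse to $t\Phi$. These functions are regular at $x$ because $t\Phi$ vanishes on $V'$, and their values lie in $\cK^\times$. Compute them with the lattice
\[
\Lambda=\{w+v'\mid q(w)\in\Z_p,\ q(v')\in\Z_p\}.
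\]
Since $\lambda(\bar w)=-\lambda(w)$ and $\lambda(p)=0$, this gives
\[
\sum_\zeta\zeta\,\lambda\bigl(J_{m,\Phi,\zeta}[t\star\vec x]\bigr)
=-\lim_j\sum_{v=w+v'\in V\cap\Lambda}c\bigl(p^{-2j}q(v)\bigr)\,(t\Phi)(v)\,\iota(v)\,\lambda(w).
\]

Suppose that $s=1$. Every factor of the summand except $\iota=\iota_{z,\gamma z}$ is $\gamma$-invariant. Let $u\ne0$ and $u_z$ be the $C$-components of $v$ and $z$. Then $u_zu_z'<0$, and the sign of $u_z$ is determined by the chosen half cone. Moreover
\[
\langle v,\gamma^az\rangle=c_0\bigl(\gamma^au_zu'+\gamma^{-a}u_z'u\bigr)+\text{a term independent of }a.
\]
Hence $\sum_{a\in\Z}\iota(\gamma^av)$ telescopes to $-\sgn(u_z)\sigma(u)$. For both values of $s$, the limit is therefore $\pm\lim_ja_m(\sT\sU_p^{2j}(\Theta_{\fb,\delta,t}\,\theta'))$, where $\theta'$ is the inner sum in \eqref{eq:vartheta} and
\[
\Theta_{\fb,\delta,t}=\sum_{w\in W_{\fb,\delta},\ q(w)\in\Z_p}(t\Phi_\fb)(w)\,\lambda(w)\,\sq^{q(w)}.
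\]

Now let $t$ be trivial at $Dp\infty$, with ideal $\ft$, and put $\fb_t=\fb\bar\ft/\ft$. Then $\Nm\fb_t=\Nm\fb$. Since $\psi_i(\bar\ft/\ft)=\chi(t)$, one has $\chi(t)\cdot t\Phi_\fb=\Phi_{\fb_t}$. The ideals $\fb_t$ again represent the class group, so each integral ideal prime to $D$ is of the form $w\fb_t$ in exactly $|\cO_{K_i}^\times|$ ways. As $\lambda_i(w\fb_t)=\lambda(w)+\lambda_i(\fb_t)$, the difference
\[
\bTh_i-\chi(t)\sum_{\fb,\delta}\Theta_{\fb,\delta,t}
\]
is a linear combination of the binary theta series of the $t\Phi_\fb$. It lies in $\bM_1(N)$. By \eqref{eq:kill}, its product with $\vartheta$ does not contribute to the limit. This proves \eqref{eq:value}.
\end{proof}

\subsection{An identity between two reflex fields}

\begin{theorem}\label{thm:identity}
One has $h_1(m)=\kappa\,h_2(m)$ for all $m\ge1$, and $h_1(m)\ne0$ for some $m$.
\end{theorem}

\begin{proof}
The first assertion is \eqref{eq:kill} for $(\bTh_1-\kappa\bTh_2)\vartheta$, which lies in $\bM_k(N)$ by Proposition \ref{prop:theta}(a).

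For the second, write $\sU=\sU_p^{2j_0}$, $\sV=\sV_p^{2j_0}$ and $Y=\bTh_1\vartheta$. We have $\sU(\sV\bTh_1\cdot\vartheta)=\bTh_1\cdot\sU\vartheta=Y$. Hence
\[
g:=\sU Y-Y=\sU\bigl((1-\sV)\bTh_1\cdot\vartheta\bigr)
\]
belongs to $\bM_k(N)$ by Proposition \ref{prop:theta}(b). By \eqref{eq:kill} and (M1), the series $\sum_{a\ge0}\sT\sU^ag$ converges to some $g_\infty\in\bM$. Since $\sU^bY=Y+\sum_{a<b}\sU^ag$,
\[
h_1(m)=a_m(\sT Y+g_\infty).
\]
If all these numbers vanished, then $\sT Y+g_\infty$ would be constant, and $\sT(\bTh_1\vartheta)$ would lie in $\bM$. This contradicts Corollary \ref{cor:AS}, which applies by Proposition \ref{prop:theta}(b),(c) and the choice of $\ell$.
\end{proof}

\begin{corollary}\label{cor:fail}
Under hypothesis \eqref{H}, reciprocity fails for $(V,p)$ for at least one configuration $(V,\Phi)$.
\end{corollary}

\begin{proof}
Suppose that \eqref{R} holds for all the pairs $(J_{m,\Phi,\zeta},\vec x)$. Fix $m$ and $i$, and put $i'=3-i$. Let $H/K_i$ be a finite abelian extension containing $L$ and the elements $y$ attached by \eqref{R} to the finitely many cocycles in \eqref{eq:value}. Let $\mathcal R$ be a set of ideles, trivial at $Dp\infty$, that maps bijectively onto $\Gal(H/K_i)$. For one of these cocycles $J$, with associated $\nu$ and $y$, put
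\[
\alpha=\prod_{t\in\mathcal R}\rec(t)(y)^{\chi(t)}.
\]
Then $\tau(\alpha)=\alpha^{\chi(\tau)}$ for $\tau\in\Gal(H/K_i)$. So $\alpha\in L$ and $\Nm_{L/K_i}\alpha=1$. The conjugation of $\cK$ acts on $L$ as the product of the generators of $\Gal(L/K_1)$ and $\Gal(L/K_2)$. Therefore $\alpha/\bar\alpha=\Nm_{L/K_{i'}}\alpha$ lies in the group $K_{i'}^1$ of elements of norm one in $K_{i'}$. As $\lambda$ kills $\Q_p^\times$,
\[
\nu\sum_{t\in\mathcal R}\chi(t)\,\lambda\bigl(J[t\star\vec x]\bigr)=\lambda(\alpha)\in\log_pK_{i'}^1.
\]
Let $\mathcal L_i$ be the $\Qb$-span of $\log_pK_i^1$. Averaging \eqref{eq:value} over $\mathcal R$ shows that $h_i(m)\in\mathcal L_{i'}$. By Theorem \ref{thm:identity}, $\mathcal L_1\cap\mathcal L_2\ne0$.

On the other hand, the elements of $K_1^1$ and $K_2^1$ are $p$-adic units, and $K_1^1\cap K_2^1=\{\pm1\}$. So the $\Q$-spans of $\log_pK_1^1$ and $\log_pK_2^1$ meet only in $0$. By the Baker--Brumer theorem \cite{Br}, $p$-adic logarithms of algebraic numbers that are linearly independent over $\Q$ remain so over $\Qb$. Hence $\mathcal L_1\cap\mathcal L_2=0$, a contradiction.
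\end{proof}

\section{The counterexamples}\label{ch:examples}

It remains to choose $K_0$, $K_1$ and $K_2$ so that \eqref{H} holds and the spaces of the configurations are rescalings of the given ones. Two observations are used.

First, let two spaces have the same even dimension, the same signature and the same quadratic discriminant field $F$, of discriminant $D_F$. Suppose that, at each prime that splits in $F$, both are split or both are non-split. Then \emph{they are isometric after a positive rescaling}. Indeed, their Hasse invariants differ at an even number of primes, none of which splits in $F$. There is a rational $a>0$ with $(a,D_F)_l=-1$ exactly at those primes, and scaling by $a$ multiplies the Hasse invariant at $l$ by $(a,D_F)_l$. The Hasse--Minkowski theorem then applies.

Second, if $l\ne p$ is unramified in $K_i$, then $\delta\Nm\fb$ is a local norm at $l$. So $W_{\fb,\delta}$ is isometric to $(K_i,\Nm)$ over $\Q_l$.

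\subsection{Signatures $(6,0)$ and $(5,1)$}
\begin{proof}[Proof of Theorem \ref{thmA}]
The discriminant field $F$ of $V$ is quadratic and $p$ is inert in it. It is imaginary if $s=0$ and real if $s=1$. Let $\Sigma$ be the finite set of primes that split in $F$ and at which $V$ is not split. Choose distinct primes $\ell_1,\ell_2\equiv3\bmod4$ with
\[
\Bigl(\frac{D_F}{\ell_i}\Bigr)=\Bigl(\frac{p}{\ell_i}\Bigr)=-1,\qquad
\Bigl(\frac{l}{\ell_1}\Bigr)=-1,\quad\Bigl(\frac{l}{\ell_2}\Bigr)=1\quad\text{for }l\in\Sigma.
\]
They exist because $-1$ and $D_F$ are not squares, and neither $p$ nor any $l\in\Sigma$ divides $D_F$. Put
\[
K_i=\Q(\sqrt{-\ell_i}),\qquad D_0=\ell_1\ell_2D_F,\qquad c_0=p\prod_{l\in\Sigma}l.
\]
Then $p$ is inert in $K_0$, $K_1$ and $K_2$, so we are in case (6). Apply Lemma \ref{lem:rho} with $S$ the set of primes dividing $D_F$.

The space of each configuration has the signature and the discriminant field of $V$. A prime $l$ that splits in $F$ is unramified in $K_0,K_1,K_2$, and is inert in none or in exactly two of them. In the first case the space is split at $l$. In the second, the two anisotropic binary summands add up to a split space if $l\nmid c_0$, and to an anisotropic one if $l\in\Sigma$. Every $l\in\Sigma$ is inert in $K_1$ and $K_0$. By the first observation, the space of every configuration is a rescaling of $V$. If $s=1$, it is isotropic by Meyer's theorem.

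Let $\omega$ be a character of $C_U$. By Lemma \ref{lem:connected} it is unramified outside $\ell_1\ell_2$, so it is one of $1,\chi_1,\chi_2,\chi_3$. The condition $\omega_p=1$ excludes $\chi_1$ and $\chi_2$. The last condition of the lemma excludes $\chi_3$, since
\[
\chi_{3,\ell_2}(-D_0)=(\ell_1\ell_2,-\ell_1\ell_2D_F)_{\ell_2}=(\ell_1\ell_2,D_F)_{\ell_2}=-1.
\]
So \eqref{H} holds, and Corollary \ref{cor:fail} proves the theorem.
\end{proof}

\subsection{Signature $(4,0)$ and Bianchi cocycles}
\begin{proof}[Proof of Theorem \ref{thmB}]
Let $F_1\ne F_2$ be quadratic fields, both real or both imaginary, in which $p$ is inert. We must show that reciprocity fails for $V_{F_1}$ or for $V_{F_2}$. Let $p^*=\pm p\equiv1\bmod4$. If $p^*D_{F_1}<0$, put $D_0=p^*$. Otherwise put $D_0=-\ell_1p^*$, where $\ell_1$ is a prime modulo which $-1$, $p$, $D_{F_1}$ and $D_{F_2}$ are all non-residues. Such a prime exists because no product of an odd number of these four integers is a square. The fields
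\[
K_i=\Q\bigl(\sqrt{D_0D_{F_i}}\bigr),\qquad i=1,2,
\]
are distinct and imaginary. They have the same completion at $p$, and we are in case (4).

A configuration of type $i$ has the signature and the discriminant field of $V_{F_i}$. If $l$ splits in $F_i$, then $K_i\otimes\Q_l=K_0\otimes\Q_l$ is unramified, so the space is split at $l$. It is therefore a rescaling of $V_{F_i}$. In particular it is isotropic when $F_i$ is imaginary.

By Lemma \ref{lem:connected}, a character of $C_U$ can ramify only at $\ell_1$, and nowhere if $D_0=p^*$. The only non-trivial candidate is the character of $\Q(\sqrt{-\ell_1})$, which is non-trivial at $p$. So \eqref{H} holds, and Corollary \ref{cor:fail} applies.
\end{proof}

\subsection{Split quaternary spaces}\label{sec:split}
For quaternary spaces that are split at $p$, the same identity agrees with the conjecture. Let $p$ be inert in $K_0$, $K_1$ and $K_2$, and let $c_0=1$. Then $W_{\fb,1}\oplus C$ is split at $p$, whereas $W_{\fb,p}\oplus C$ is anisotropic at $p$. Keeping only the exponents with $\chi_1(m)=1$ in Proposition \ref{prop:theta}(a) gives
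\[
\Theta_1-\kappa\,\sV_p\Theta_2\in\bM_1.
\]
The exponents of $\sV_p\Theta_2$ have odd $p$-adic valuation, and the non-zero exponents of $\theta_C$ have even valuation. Hence $\sV_p\Theta_2\cdot\theta_C$ is fixed by $\sU_p^{2j_0}$. For sufficiently divisible $N$, \eqref{eq:kill} then gives
\[
\lim_j\,a_m\bigl(\sT\sU_p^{2j}(\Theta_1\theta_C)\bigr)=\kappa\,a_m\bigl(\sT(\sV_p\Theta_2\cdot\theta_C)\bigr).
\]
The left side is the analogue of $h_1(m)$ for the split spaces $W_{\fb,1}\oplus C$. The right side is a finite sum lying in $\mathcal L_2$, exactly as \eqref{R} predicts.

In each case the identity pairs a space with one of the opposite Hasse invariant at $p$. When this partner is anisotropic at $p$, its Borcherds product is finite, and the identity confirms the prediction. In Theorems \ref{thmA} and \ref{thmB} the partner is itself subject to the conjecture, and the two predictions are incompatible. The partner is anisotropic only if $n=3$, or if $n=4$ and $V_{\Q_p}$ is split. This suggests, but does not prove, that these are the only cases in which the conjecture can hold.

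\end{document}
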